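\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\basic}{\mathrm{Basic}}
\newcommand{\flow}{\mathrm{Flow}}

\title{Approximation Algorithms for Min-Max Submodular Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $4\sqrt n$-approximation algorithm for min-max submodular minimization. The input is a family of nonnegative, possibly non-monotone submodular functions on $n$ elements. The task is to find one set whose largest value under these functions is as small as possible. The family may be exponentially large, since the algorithm only needs an oracle that returns a worst function for a given set. With polynomially many calls to this oracle, no algorithm achieves ratio $o(\sqrt{n/\log n})$.

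For a list of $K$ functions, minimizing their sum gives a $K$-approximation. We prove that this is optimal, including the leading constant: if $K=o((n/\log n)^{1/3})$, every algorithm that makes polynomially many value queries has ratio at least $(1-o(1))K$.

The relaxation given by the Lov\'asz extension has integrality gap $n+1$. Our algorithm adds flow constraints that depend on a guess of the optimum and reduce the gap to $\Theta(\sqrt n)$.
\end{abstract}

\section{Introduction}

A function $f:2^V\to\R$ is submodular if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. Cut functions of directed graphs and hypergraphs are examples, as are many energy functions used in image segmentation. One submodular function can be minimized in polynomial time \citep{gls}. Often, however, the objective is uncertain, or several parties evaluate the same solution differently. It is then natural to ask for a solution that is good in every scenario; see \citet{abv} for a survey of this approach.

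In this work, we study what remains of the tractability of submodular minimization when there are many scenarios.

\begin{definition}[Min-Max Submodular Minimization]
We are given a set $V$ of $n$ elements and a family $\F$ of submodular functions $f:2^V\to\{0,1,\dots,M\}$, called \emph{scenarios}. The goal is to find a set $S\subseteq V$ that minimizes
\[
\cost(S)=\max_{f\in\F}f(S).
\]
We denote the optimal cost by $z^*$ and consider two ways of accessing $\F$.
\begin{itemize}
\item In the \emph{list model}, $\F=\{f_1,\dots,f_K\}$, and each $f_i$ is given by a value oracle.
\item In the \emph{response model}, we have a \emph{$\gamma$-response oracle} for some $\gamma\ge1$. Given $S$, it returns a value oracle for a scenario $f\in\F$ with $f(S)\ge\cost(S)/\gamma$.
\end{itemize}
\end{definition}

In the list model, a $1$-response oracle can be simulated with $K$ queries. Rational values can be scaled to integers. The problem includes min-max $s$--$t$ cut in directed graphs and hypergraphs. It also includes min-max regret submodular minimization, since $f-\min f$ is nonnegative and submodular.

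The problem is NP-hard already for two cut functions \citep{py}. For $K$ cut functions, it has no $O(\log^{1-\varepsilon}K)$-approximation unless NP has quasi-polynomial-time algorithms \citep{kz}. To our knowledge, only two approximation guarantees are known for arbitrary submodular scenarios. Minimizing $\sum_i f_i$ gives ratio $K$, and rounding the Lov\'asz relaxation gives ratio $n+1$; see \citet{iyer} for both methods. This leaves two questions open. Can the factor $K$ be improved? And is there a sublinear guarantee that does not depend on the number of scenarios?

The closest earlier work is by \citet{mefk}, who study $\min_{S}\max_{Y\in\mathcal C}g(S,Y)$. Given a $\gamma$-approximation for the inner maximization, they obtain ratio $O(\gamma\sqrt n)$ if $g$ is \emph{jointly} submodular in $(S,Y)$ and $\emptyset\in\mathcal C$. If $g$ is only submodular in each argument separately, they obtain a constant ratio when $Y$ is unconstrained. When $\mathcal C$ contains all singletons, they obtain a ratio linear in the size of the ground set of $Y$. Joint submodularity ties the scenarios $g(\cdot,Y)$ to one another, whereas our scenarios may be unrelated.

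\paragraph{Our Results.}
We answer both questions. Our main algorithmic result holds for every family of scenarios. Polynomial time means polynomial in $n$ and $\log M$, with an oracle call counted as one step.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a $\gamma$-response oracle, finds a set $S$ with $\cost(S)\le4\gamma\sqrt n\cdot z^*$. In particular, there is a $4\sqrt n$-approximation algorithm in the list model.
\end{theorem}

Thus the $O(\gamma\sqrt n)$ guarantee of \citeauthor{mefk} holds as soon as $g$ is nonnegative and submodular in its first argument. Next, we show that the factor $K$ is optimal. In the lower bounds, a $\rho$-approximation algorithm may be randomized, may use unlimited computation, and needs to succeed only with probability $1/2$.

\begin{theorem}\label{thm:list}
Let $2\le K\le\min(n,Q)$. Every $\rho$-approximation algorithm in the list model that makes at most $Q$ value queries has
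\[
\rho\ \ge\ \frac{K}{1+6\sqrt{K^3\ln(16Q)/n}}.
\]
\end{theorem}

For constant $K$ and $\varepsilon>0$, a $(K-\varepsilon)$-approximation therefore needs $2^{\Omega(n)}$ queries. With polynomially many queries, the best possible ratio is $(1-o(1))K$ whenever $K=o((n/\log n)^{1/3})$. Since scenarios can be repeated, longer lists have a lower bound of $\Omega((n/\log n)^{1/3})$. Taking $g(S,Y)=\sum_{i\in Y}f_i(S)$ and $\mathcal C=\{Y:|Y|\le1\}$ shows that the linear ratio of \citeauthor{mefk} is necessary in the same range.

Theorem~\ref{thm:main} is nearly optimal in the response model. This follows from a construction of \citet{jb} for cuts with submodular edge costs, which we restate for our model.

\begin{theorem}\label{thm:response}
Every $\rho$-approximation algorithm that makes at most $Q\ge2$ calls to a $1$-response oracle has $\rho=\Omega(\sqrt{n/\log Q})$.
\end{theorem}

Two gaps remain. In the response model, our bounds differ by a factor $O(\sqrt{\log n})$. For lists of arbitrary polynomial length, the best ratio lies between $\Omega((n/\log n)^{1/3})$ and $O(\sqrt n)$, and we do not determine the exponent.

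Our algorithm rounds a fractional solution at a single threshold. With the natural relaxation, every threshold may be very expensive in some scenario. We strengthen the relaxation using a guess $z$ of the optimum. Loosely speaking, if a scenario supports a flow whose connectivity is at least $2z$, then the net flow out of every solution of cost at most $z$ is nonpositive. The main step is to show that an expensive threshold always yields such a flow, and that the fractional solution violates the resulting constraint. The argument uses only uncrossing, so the scenarios need no underlying graph.

\paragraph{Related Work.}
Robust submodular \emph{maximization} has been studied extensively, starting with \citet{krause}. \citet{iyer} considers min-max minimization of monotone submodular functions under combinatorial constraints. \citet{cgs} give an $O(\sqrt n)$-approximation for min-max $s$--$t$ cut in undirected graphs with one scenario per vertex, which charges the cut edges at that vertex. \citet{ccz} study global hypergraph cuts with a constant number of objectives.

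We use several known ideas. Adding constraints only when rounding fails is the round-or-cut method \citep{cflp,ass}. Choosing a layer with few elements is standard in flow and cut algorithms \citep{et,gupta}. Section~\ref{sec:step2} is a submodular analogue of the proof that a graph of large total weight has a highly edge-connected subgraph; see \citet{bk}. Hiding a random set from value queries is the technique of \citet{ghim} and \citet{sf}.

\section{Preliminaries}

We write $\one_S$ for the indicator vector of $S$, and $s(S)=\sum_{v\in S}s_v$ for $s\in\R^V$. A set $T$ \emph{splits} $U$ if $U\cap T$ and $U\setminus T$ are both nonempty. Every nonnegative submodular function $f$ satisfies
\begin{equation}\label{eq:uncross}
f(A\cup B)\le f(A)+f(B)\qquad\text{and}\qquad f(A\cap B)\le f(A)+f(B).
\end{equation}

For $x\in[0,1]^V$, let $X_\theta=\{v:x_v>\theta\}$. The Lov\'asz extension of $f$ is $\hat f(x)=\int_0^1f(X_\theta)\,d\theta$.

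\begin{theorem}[\citealp{edmonds,lovasz}]\label{thm:lovasz}
Let $f:2^V\to\{0,\dots,M\}$ be submodular. Then $\hat f$ is convex and $\hat f(\one_S)=f(S)$. Given $x\in[0,1]^V$, the greedy algorithm computes an affine function $h$, with integer coefficients in $[-M,M]$, such that $h(x)=\hat f(x)$ and $h(\one_S)\le f(S)$ for all $S$.
\end{theorem}

Let $f^\circ$ be the function that equals $0$ on $\emptyset$ and $V$ and agrees with $f$ on all other sets. It is nonnegative and submodular: the submodular inequality is trivial for nested sets, and two sets that are not nested both differ from $\emptyset$ and $V$. Its base polytope is
\[
\mathcal B(f)=\{s\in\R^V:\ s(V)=0,\ \ s(S)\le f^\circ(S)\text{ for all }S\subseteq V\}.
\]
By the greedy theorem of \citet{edmonds}, for every $y\in\R^V$,
\begin{equation}\label{eq:support}
\max_{s\in\mathcal B(f)}\langle s,y\rangle=\int_{-\infty}^{\infty}f^\circ(\{v:y_v>\theta\})\,d\theta .
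\end{equation}

\begin{theorem}[\citealp{gls}]\label{thm:gls}
The following tasks take oracle-polynomial time.
\begin{enumerate}
\item Minimize a rational-valued submodular function over all sets that contain given elements and avoid other given elements.
\item Given a separation oracle for a polytope whose vertices have polynomial bit length, decide whether it is empty and, if it is not, find a vertex that maximizes a given linear function.
\end{enumerate}
\end{theorem}

We will need flows and cuts for a general scenario.

\begin{definition}
Let $L,R\subseteq V$ be disjoint. An \emph{$(L,R)$-flow} of $f$ is a vector $s\in\mathcal B(f)$ that is nonnegative on $L$, nonpositive on $R$, and zero elsewhere. Its \emph{value} is $s(L)$. We also define
\[
\kappa_f(L,R)=\min\{f^\circ(S):\ L\subseteq S,\ S\cap R=\emptyset\}.
\]
\end{definition}

Note that $\kappa_f(L,R)=0$ if $L$ or $R$ is empty. The next claim is a standard max-flow min-cut statement.

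\begin{claim}\label{clm:maxflow}
The maximum value of an $(L,R)$-flow of $f$ is $\kappa_f(L,R)$. A maximum flow of bit length polynomial in $n$ and $\log M$ can be found in polynomial time.
\end{claim}
\begin{proof}
If $s$ is an $(L,R)$-flow, $L\subseteq S$ and $S\cap R=\emptyset$, then $s(L)=s(S)\le f^\circ(S)$. So every flow has value at most $\kappa_f(L,R)$.

For the converse, let $\mathcal Y$ be the polyhedron of vectors $y\in\R^V$ that are at least $1$ on $L$ and at most $0$ on $R$. For $y\in\mathcal Y$ and $\theta\in[0,1)$, the set $\{v:y_v>\theta\}$ contains $L$ and avoids $R$. Hence the quantity in \eqref{eq:support} is at least $\kappa_f(L,R)$. By LP duality, some $s\in\mathcal B(f)$ satisfies $\inf_{y\in\mathcal Y}\langle s,y\rangle\ge\kappa_f(L,R)$. This infimum is finite only if $s$ is an $(L,R)$-flow, and then it equals $s(L)$.

The flows form a polytope whose constraints have coefficients in $\{0,\pm1\}$ and integer right-hand sides of size at most $M$. We can separate over it by minimizing $f^\circ(S)-s(S)$. Now apply Theorem~\ref{thm:gls}.
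\end{proof}

\section{Convex Relaxations for Min-Max Submodular Minimization}

Fix a guess $z\ge0$ of the optimal cost. The natural relaxation has a variable $x_v\in[0,1]$ for every element, which indicates whether $v$ is in the solution.
\begin{equation}\label{eq:basic}
\textbf{Relaxation }\basic(z):\qquad x\in[0,1]^V,\qquad\hat f(x)\le z\quad\forall f\in\F .
\end{equation}
The integrality gap of such a relaxation is the ratio between $z^*$ and the least $z$ for which it is feasible. For $\basic$, the gap can be as large as $K=n+1$ (Appendix~\ref{sec:gap}). To describe our additional constraints, we need one more definition.

\begin{definition}
An $(L,R)$-flow $s$ of $f$ is \emph{$z$-connected} if
\[
2f(T)-s(T)\ge2z\qquad\text{for every set $T$ that splits $L\cup R$.}
\]
\end{definition}

\begin{remark}
Suppose that $f$ is the cut function of a directed graph and $s$ is the vector of net outflows of a feasible flow on its arcs. Let $a$ and $b$ be the amounts of flow that leave and enter $T$. Then $2f(T)-s(T)\ge2a-(a-b)=a+b$. So $s$ is $z$-connected if the flow, with directions ignored, has edge connectivity at least $2z$ on $L\cup R$.
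\end{remark}

\begin{claim}\label{clm:valid}
If $s$ is a $z$-connected flow of $f$ and $f(S)\le z$, then $s(S)\le0$.
\end{claim}
\begin{proof}
Let $s$ be an $(L,R)$-flow. If $S$ does not split $L\cup R$, then $s(S)$ equals $s(\emptyset)$ or $s(V)$, and both are $0$. Otherwise, $s(S)\le2f(S)-2z\le0$.
\end{proof}

The strengthened relaxation $\flow(z)$ consists of \eqref{eq:basic} and the constraints
\begin{equation}\label{eq:flow}
\langle s,x\rangle\le0\qquad\text{for every $f\in\F$ and every $z$-connected flow $s$ of $f$.}
\end{equation}
By Claim~\ref{clm:valid}, the indicator vector of every set of cost at most $z$ is feasible. The definition of a flow alone would only give $\langle s,x\rangle\le z$. The right-hand side $0$ in \eqref{eq:flow} lets us rule out a fractional solution even when its coordinates on $L$ are only slightly larger than those on $R$.

\begin{theorem}\label{thm:gap}
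The worst-case integrality gap of $\flow$ is $\Theta(\sqrt n)$.
\end{theorem}

We prove Theorem~\ref{thm:gap} in Appendix~\ref{sec:gap}.

\paragraph{Outline of Our Algorithm.}
We do not solve $\flow(z)$. Instead, given a point $x$, we find either a good solution or a constraint that $x$ violates. This suffices for the ellipsoid method.

In Step~1, we choose a threshold $\theta$ with at most $\sqrt n$ coordinates of $x$ near it. Let $L$ and $R$ be the nearby elements above and below $\theta$. We show that if $X_\theta$ is expensive in a scenario $f$ that satisfies $\hat f(x)\le z$, then $\kappa_f(L,R)$ is large. In Step~2, we show that a large value of $\kappa_f(L,R)$ yields a nonzero $z$-connected flow from a subset of $L$ to a subset of $R$. This flow goes from larger to smaller coordinates of $x$, so $x$ violates \eqref{eq:flow}. Appendix~\ref{sec:guess} explains how to choose $z$.

\section{Step 1: Choosing a Threshold}

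Let $x\in[0,1]^V$ and $q=\lceil\sqrt n\rceil$. Among the $q$ intervals $((i-1)/q,\,i/q]$, choose one that contains the fewest coordinates of $x$, and call it $(a,b]$. Define
\begin{equation}\label{eq:window}
\theta=\frac{a+b}{2},\qquad L=\{v:\theta<x_v\le b\},\qquad R=\{v:a<x_v\le\theta\}.
\end{equation}
Then $|L\cup R|\le n/q\le\sqrt n$. These choices do not depend on the scenarios.

\begin{lemma}\label{lem:threshold}
Every $f\in\F$ satisfies $f(X_\theta)\le\kappa_f(L,R)+2q\,\hat f(x)$.
\end{lemma}
\begin{proof}
Let $A$ minimize $f$ among the sets $X_t$ with $t\in[\theta,b)$. Let $B$ minimize $f$ among the sets $X_t$ with $t\in[a,\theta)$. Both intervals have length $1/(2q)$ and $f$ is nonnegative, so
\[
f(A)+f(B)\le2q\int_a^bf(X_t)\,dt\le2q\,\hat f(x).
\]
If $L=\emptyset$, then $A=X_\theta$. If $R=\emptyset$, then $B=X_\theta$. The lemma follows in both cases.

Otherwise, let $S$ attain $\kappa_f(L,R)$. Since $S\notin\{\emptyset,V\}$, we have $f(S)=\kappa_f(L,R)$. We check that
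\[
X_\theta=(S\cup A)\cap B .
\]
An element of $X_\theta$ lies in $B$. It also lies either in $L\subseteq S$ or in $X_b\subseteq A$. An element outside $X_\theta$ either has $x_v\le a$, and then is not in $B$, or lies in $R$, and then is in neither $S$ nor $A$. Applying \eqref{eq:uncross} twice gives $f(X_\theta)\le f(S)+f(A)+f(B)$.
\end{proof}

\section{Step 2: Finding a Violated Constraint}\label{sec:step2}

\subsection{Extracting a Connected Flow}

Fix a scenario $f$ and disjoint sets $L,R$. For $U\subseteq L\cup R$, write
\[
\kappa(U)=\kappa_f(L\cap U,R\cap U)=\min\{f^\circ(S):S\cap U=L\cap U\}.
\]
The key observation is that if a maximum flow on $U$ is not $z$-connected, then we can divide $U$ into two parts and lose less than $2z$ in the total flow value.

\begin{lemma}\label{lem:split}
Let $s$ be a maximum $(L\cap U,R\cap U)$-flow of $f$, and let $T$ split $U$. Put $U_1=U\cap T$ and $U_2=U\setminus T$. Then
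\[
\kappa(U)\le\kappa(U_1)+\kappa(U_2)+2f(T)-s(T).
\]
\end{lemma}
\begin{proof}
For $i=1,2$, let $S_i$ attain $\kappa(U_i)$, so that $S_i\cap U_i=L\cap U_i$. We have
\[
(S_1\cap T)\cap U=L\cap U_1\qquad\text{and}\qquad(S_2\cup T)\cap U=U_1\cup(L\cap U_2).
\]
The vector $s$ is zero outside $U$, and in particular $s(U_1)=s(T)$. Using $s\in\mathcal B(f)$, inequality \eqref{eq:uncross} for $f^\circ$, and $f^\circ\le f$, we get
\begin{align*}
s(L\cap U_1)&=s(S_1\cap T)\le f^\circ(S_1\cap T)\le\kappa(U_1)+f(T),\\
s(T)+s(L\cap U_2)&=s(S_2\cup T)\le f^\circ(S_2\cup T)\le\kappa(U_2)+f(T).
\end{align*}
Add the two inequalities. By Claim~\ref{clm:maxflow}, $s(L\cap U_1)+s(L\cap U_2)=\kappa(U)$.
\end{proof}

Call a nonempty set $U\subseteq L\cup R$ \emph{dense} if $\kappa(U)>2z(|U|-1)$. Algorithm~\ref{alg:flow} shrinks a dense set until its maximum flow is $z$-connected.

\begin{algorithm}[h]
\begin{algorithmic}[1]
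\STATE {\bfseries Input:} $f$, $z$, and disjoint sets $L,R$ such that $L\cup R$ is dense
\STATE $U=L\cup R$
\LOOP
\STATE compute a maximum $(L\cap U,R\cap U)$-flow $s$ of $f$
\STATE find a set $T$ that minimizes $2f(T)-s(T)$ among the sets that split $U$
\STATE {\bfseries if} $2f(T)-s(T)\ge2z$ {\bfseries then return} $s$
\STATE replace $U$ by a dense set among $U\cap T$ and $U\setminus T$
\ENDLOOP
\end{algorithmic}
\caption{Finding a connected flow.}\label{alg:flow}
\end{algorithm}

\begin{lemma}\label{lem:flow}
If $L\cup R$ is dense, then Algorithm~\ref{alg:flow} runs in polynomial time and returns a $z$-connected $(L',R')$-flow of positive value, for some $L'\subseteq L$ and $R'\subseteq R$.
\end{lemma}
\begin{proof}
We show that $U$ stays dense. A dense set has $\kappa(U)>0$. So it meets both $L$ and $R$, some set splits it, and $s$ has positive value. If the algorithm returns $s$, then $s$ is $z$-connected by definition. Otherwise, $2f(T)-s(T)<2z$, and Lemma~\ref{lem:split} gives
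\[
\kappa(U_1)+\kappa(U_2)>\kappa(U)-2z>2z(|U|-2)=2z(|U_1|-1)+2z(|U_2|-1).
\]
Both parts are nonempty, so at least one of them is dense. Each iteration reduces $|U|$, so there are at most $n$ iterations.

Lines 4 and 7 take polynomial time by Claim~\ref{clm:maxflow}. For line 5, consider every ordered pair of distinct elements $u,v\in U$. Minimize the submodular function $2f(T)-s(T)$ subject to $u\in T$ and $v\notin T$, and take the best result.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} combines the two steps. It calls the response oracle once, on the set $X_\theta$.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\STATE {\bfseries Input:} $x\in[0,1]^V$ and $z\ge0$
\STATE define $\theta,L,R$ by \eqref{eq:window}
\STATE let $f$ be the answer of the response oracle on $X_\theta$
\STATE {\bfseries if} $f(X_\theta)\le4\sqrt n\,z$ {\bfseries then return} the set $X_\theta$
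\STATE {\bfseries if} $\hat f(x)>z$ {\bfseries then return} the inequality $h(y)\le z$, with $h$ from Theorem~\ref{thm:lovasz}
\STATE run Algorithm~\ref{alg:flow} on $f,z,L,R$ to get a flow $s$
\RETURN the inequality $\langle s,y\rangle\le0$
\end{algorithmic}
\caption{Rounding $x$ or cutting it off.}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:roundorcut}
In polynomial time, Algorithm~\ref{alg:main} returns either a set of cost at most $4\gamma\sqrt n\,z$, or a linear inequality that is violated by $x$ and satisfied by $\one_S$ for every $S$ with $\cost(S)\le z$. If $x$ is feasible for $\flow(z)$, it returns a set.
\end{lemma}
\begin{proof}
If the algorithm stops at line 4, then $\cost(X_\theta)\le\gamma f(X_\theta)\le4\gamma\sqrt n\,z$. If it stops at line 5, then $h(x)=\hat f(x)>z$, while $h(\one_S)\le f(S)\le\cost(S)$ for all $S$. In this case $x$ violates \eqref{eq:basic}.

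Otherwise, $f(X_\theta)>4\sqrt n\,z$ and $\hat f(x)\le z$. By Lemma~\ref{lem:threshold} and $q\le\sqrt n+1$,
\[
\kappa_f(L,R)>(4\sqrt n-2q)z\ge2z(\sqrt n-1).
\]
The right-hand side is nonnegative, so $L$ and $R$ are nonempty. Since $|L\cup R|\le\sqrt n$, the set $L\cup R$ is dense. By Lemma~\ref{lem:flow}, $s$ is a $z$-connected flow of positive value. By Claim~\ref{clm:valid}, the returned inequality holds for every set of cost at most $z$. Finally, since $s(V)=0$,
\[
\langle s,x\rangle=\sum_{v\in L}s_v(x_v-\theta)+\sum_{v\in R}s_v(x_v-\theta).
\]
Every term is nonnegative. Some $v\in L$ has $s_v>0$, and its term is positive because $x_v>\theta$. Hence $\langle s,x\rangle>0$, and $x$ violates \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $z\in\{0,\dots,M\}$, and let $P_z$ be the convex hull of the vectors $\one_S$ with $\cost(S)\le z$. Run the algorithm of Theorem~\ref{thm:gls} to find a point of $P_z$. If it queries a point outside $[0,1]^V$, answer with a violated bound. Otherwise, run Algorithm~\ref{alg:main} on the queried point, and stop as soon as a set is returned.

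Until we stop, every answer is a correct separating inequality for $P_z$ of bit length polynomial in $n$ and $\log M$. If the computation ends with a point of $P_z$, we run Algorithm~\ref{alg:main} on that point. No valid inequality cuts it off, so a set is returned.

Thus, in polynomial time, we either find a set of cost at most $4\gamma\sqrt n\,z$ or learn that $P_z=\emptyset$, that is, $z<z^*$. Binary search (Appendix~\ref{sec:guess}) finds a successful guess $z\le z^*$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our instances use a layered ground set $[\ell-1]\times[m]$, where $[m]=\{1,\dots,m\}$. If it has fewer than $n$ elements, we add elements that all scenarios ignore. For a set $S$, let
\[
S_0=[m],\qquad S_i=\{t:(i,t)\in S\}\ \text{ for }1\le i<\ell,\qquad S_\ell=\emptyset .
\]
We hide a good solution as follows. Choose $\tau:[m]\to[\ell]$ uniformly at random. Let $H_i=\{t:\tau(t)>i\}$ for $0\le i\le\ell$, and let $S^*$ be the set with $S^*_i=H_i$ for all $i$. Then
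\[
S^*_{i-1}\setminus S^*_i=\tau^{-1}(i).
\]

\subsection{Optimality of the Factor $K$}

Let $\ell=K$, $m=\lfloor n/K\rfloor$, and $\beta=\lceil\sqrt{m\ln(16Q)/2}\,\rceil$. For $A\subseteq[m]$ and $0\le i\le K$, define
\[
p(A)=\min\{|A|,\ m-|A|\},\qquad p_i(A)=\min\{|A|,\ m-|A|,\ \beta+|A\triangle H_i|\}.
\]
We compare a fixed instance $g_1,\dots,g_K$ with a random instance $f_1,\dots,f_K$:
\begin{align*}
g_i(S)&=|S_{i-1}\setminus S_i|+p(S_{i-1})+p(S_i),\\
f_i(S)&=|S_{i-1}\setminus S_i|+p_{i-1}(S_{i-1})+p_i(S_i).
\end{align*}
The first terms of $S^*$ are small because $S^*$ passes from the full layer to the empty one gradually. The penalty $p$ rules out such gradual solutions, while the penalties $p_i$ make an exception for $S^*$.

\begin{claim}
The functions $f_i$ and $g_i$ are nonnegative and submodular.
\end{claim}
\begin{proof}
Nonnegativity is clear. The term $|S_{i-1}\setminus S_i|$ is a directed cut function, and $p$ is a concave function of $|A|$. It remains to consider $p_i$.

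Let $(C_1,C_2,C_3)=(\emptyset,H_i,[m])$ and $(c_1,c_2,c_3)=(0,\beta,0)$. Then $p_i(A)=\min_j(c_j+|A\triangle C_j|)$. Suppose that the minima for $A$ and $A'$ are attained at $j$ and $j'$, with $j\le j'$. Then $C_j\cap C_{j'}=C_j$ and $C_j\cup C_{j'}=C_{j'}$. Checking one element at a time shows that
\[
|(A\cap A')\triangle(C_j\cap C_{j'})|+|(A\cup A')\triangle(C_j\cup C_{j'})|\le|A\triangle C_j|+|A'\triangle C_{j'}|.
\]
Adding $c_j+c_{j'}$ to both sides gives $p_i(A\cap A')+p_i(A\cup A')\le p_i(A)+p_i(A')$.
\end{proof}

\begin{claim}\label{clm:visible}
For every set $S$, there is an index $i$ with $g_i(S)\ge m$.
\end{claim}
\begin{proof}
Let $i$ be the least index with $|S_i|\le m/2$. Then $1\le i\le K$ and $|S_{i-1}|>m/2$. Hence
\[
g_i(S)\ge(|S_{i-1}|-|S_i|)+(m-|S_{i-1}|)+|S_i|=m.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:hidden}
Let $\delta=1/(16Q)$.
\begin{enumerate}
\item For fixed $S$ and $i$, we have $\Pr[f_i(S)\ne g_i(S)]\le2\delta$.
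\item With probability at least $1-K\delta$, we have $f_i(S^*)\le m/K+3\beta$ for all $i$.
\end{enumerate}
\end{claim}
\begin{proof}
By the inequality of \citet{hoeffding}, a sum of $m$ independent indicators exceeds its mean by more than $\beta$ with probability at most $e^{-2\beta^2/m}\le\delta$. The same bound holds for falling below the mean.

Fix $A$ and $i$. Each $t$ belongs to $H_i$ independently with probability $\pi=1-i/K$. So $|A\triangle H_i|$ is a sum of $m$ independent indicators with mean
\[
(1-\pi)|A|+\pi(m-|A|)\ge p(A).
\]
We have $p_i(A)\ne p(A)$ only if $|A\triangle H_i|<p(A)-\beta$, and this has probability at most $\delta$. Applying this to the two penalties in $f_i(S)$ proves item 1.

For item 2, note that $p_i(H_i)\le\beta$ for all $i$, so $f_i(S^*)\le|\tau^{-1}(i)|+2\beta$. Each of the $K$ numbers $|\tau^{-1}(i)|$ exceeds $m/K+\beta$ with probability at most $\delta$.
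\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix the random bits of the algorithm and run it on $g_1,\dots,g_K$. This determines at most $Q$ queries and an output $S$, none of which depend on $\tau$. Choose $i$ with $g_i(S)\ge m$ by Claim~\ref{clm:visible}. By Claim~\ref{clm:hidden}, the following events all hold with probability at least $1-(2Q+2+K)\delta\ge3/4$:
\begin{itemize}
\item the two instances agree on all the queries;
\item $f_i(S)=g_i(S)$;
\item $f_j(S^*)\le m/K+3\beta$ for all $j$.
\end{itemize}
In that case the algorithm also outputs $S$ on $f_1,\dots,f_K$. There $S$ has cost at least $m$, while the optimum is at most $m/K+3\beta$.

Averaging over the random bits, for some fixed $\tau$ this happens with probability at least $3/4$. The algorithm succeeds with probability at least $1/2$, so
\[
\rho\ge\frac{m}{m/K+3\beta}=\frac{K}{1+3K\beta/m}.
\]
Finally, $\beta\le\sqrt{2m\ln(16Q)}$ and $m\ge n/(2K)$. Hence $3K\beta/m\le6\sqrt{K^3\ln(16Q)/n}$.
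\end{proof}

\begin{remark}
The same proof applies to the objective $\psi(f_1(S),\dots,f_K(S))$ for any monotone symmetric norm $\psi$. For $y\ge0$, we have $\psi(\one)\|y\|_1/K\le\psi(y)\le\psi(e_1)\|y\|_1$. So minimizing the sum has ratio $K\psi(e_1)/\psi(\one)$. On our instance, the output costs at least $m\,\psi(e_1)$ and the optimum is at most $(m/K+3\beta)\psi(\one)$. Thus, with polynomially many queries and $K=o((n/\log n)^{1/3})$, this ratio is optimal up to a factor $1-o(1)$. For the $\ell_p$ norm, it equals $K^{1-1/p}$.
\end{remark}

\subsection{The Response Model}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
We follow \citet{jb}. Let $\beta=\lceil\log_2(4Q+4)\rceil$ and $m=\lfloor\sqrt{n\beta/6}\rfloor$. It suffices to prove $\rho\ge m/\beta$, since together with $\rho\ge1$ this gives $\rho\ge\frac12\sqrt{n/(6\beta)}$. We may assume that $m\ge\beta$. Let $\ell=\lceil6m/\beta\rceil$, so that $(\ell-1)m\le n$.

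For $\sigma:[m]\to[\ell]$, define the directed cut function
\[
f_\sigma(S)=|\{t\in[m]:t\in S_{\sigma(t)-1}\setminus S_{\sigma(t)}\}|.
\]
Let $\F_\tau$ consist of those $f_\sigma$ for which $\sigma$ and $\tau$ agree in at most $\beta$ positions. Since $f_\sigma(S^*)$ is the number of agreements, the optimum of $\F_\tau$ is at most $\beta$.

For a set $S$, let $\sigma_S(t)$ be the least $i$ with $t\notin S_i$. Then $f_{\sigma_S}(S)=m$, the largest possible value. On input $S$, the oracle returns $f_{\sigma_S}$ if it belongs to $\F_\tau$, and any worst scenario otherwise. For fixed $S$, the number of agreements between $\sigma_S$ and $\tau$ is binomial with mean $m/\ell\le\beta/6$. It exceeds $\beta$ with probability at most $(e/6)^\beta\le2^{-\beta}$.

Fix the random bits of the algorithm and run it on the family of all functions $f_\sigma$, with the oracle that always returns $f_{\sigma_S}$. With probability at least $1-(Q+1)2^{-\beta}\ge3/4$, we have $f_{\sigma_S}\in\F_\tau$ for every queried set $S$ and for the output. In that case the algorithm behaves identically on $\F_\tau$, and its output has cost $m$. Averaging as before gives $\rho\ge m/\beta$.
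\end{proof}

\begin{thebibliography}{99}

\bibitem[Aissi et~al.(2009)]{abv}
H.~Aissi, C.~Bazgan, and D.~Vanderpooten. Min--max and min--max regret versions of combinatorial optimization problems: A survey. \emph{European Journal of Operational Research}, 2009.

\bibitem[An et~al.(2017)]{ass}
H.-C. An, M.~Singh, and O.~Svensson. LP-based algorithms for capacitated facility location. \emph{SIAM Journal on Computing}, 2017.

\bibitem[Bencz\'ur and Karger(2015)]{bk}
A.~Bencz\'ur and D.~Karger. Randomized approximation schemes for cuts and flows in capacitated graphs. \emph{SIAM Journal on Computing}, 2015.

\bibitem[Carr et~al.(2000)]{cflp}
R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem[Chandrasekaran et~al.(2026)]{ccz}
K.~Chandrasekaran, C.~Chekuri, and W.~Zhu. Multiobjective hypergraph min-cut in quasi-polynomial time. arXiv:2609.04389, 2026.

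\bibitem[Charikar et~al.(2017)]{cgs}
M.~Charikar, N.~Gupta, and R.~Schwartz. Local guarantees in graph cuts and clustering. In \emph{IPCO}, 2017.

\bibitem[Edmonds(1970)]{edmonds}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem[Even and Tarjan(1975)]{et}
S.~Even and R.~Tarjan. Network flow and testing graph connectivity. \emph{SIAM Journal on Computing}, 1975.

\bibitem[Goemans et~al.(2009)]{ghim}
M.~Goemans, N.~Harvey, S.~Iwata, and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{SODA}, 2009.

\bibitem[Gr\"otschel et~al.(1988)]{gls}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, Chapters 6 and 10. Springer, 1988.

\bibitem[Gupta(2003)]{gupta}
A.~Gupta. Improved results for directed multicut. In \emph{SODA}, 2003.

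\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 1963.

\bibitem[Iyer(2020)]{iyer}
R.~Iyer. Robust submodular minimization with applications to cooperative modeling. In \emph{ECAI}, 2020. arXiv:2001.09360.

\bibitem[Jegelka and Bilmes(2017)]{jb}
S.~Jegelka and J.~Bilmes. Graph cuts with interacting edge weights: Examples, approximations, and algorithms. \emph{Mathematical Programming}, 162:241--282, 2017.

\bibitem[Kasperski and Zieli\'nski(2009)]{kz}
A.~Kasperski and P.~Zieli\'nski. On the approximability of minmax (regret) network optimization problems. \emph{Information Processing Letters}, 2009.

\bibitem[Krause et~al.(2008)]{krause}
A.~Krause, H.~B. McMahan, C.~Guestrin, and A.~Gupta. Robust submodular observation selection. \emph{Journal of Machine Learning Research}, 2008.

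\bibitem[Lov\'asz(1983)]{lovasz}
L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.

\bibitem[Mualem et~al.(2024)]{mefk}
L.~Mualem, E.~Elenberg, M.~Feldman, and A.~Karbasi. Submodular minimax optimization: Finding effective sets. In \emph{AISTATS}, 2024. arXiv:2305.16903.

\bibitem[Papadimitriou and Yannakakis(2000)]{py}
C.~Papadimitriou and M.~Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{FOCS}, 2000.

\bibitem[Svitkina and Fleischer(2011)]{sf}
Z.~Svitkina and L.~Fleischer. Submodular approximation: Sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing}, 2011.

\end{thebibliography}

\appendix

\section{Choosing the Guess $z$}\label{sec:guess}

Say that an integer $z$ \emph{succeeds} if the procedure in the proof of Theorem~\ref{thm:main} returns a set. Every $z\ge z^*$ succeeds. Smaller values may succeed as well, so success need not be monotone in $z$.

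We maintain integers $z_0<z_1$ such that $z_0<z^*$ and $z_1$ has succeeded. We start with $z_0=-1$ and $z_1=M$. While $z_1>z_0+1$, we test $\lfloor(z_0+z_1)/2\rfloor$. It replaces $z_1$ if it succeeds and $z_0$ otherwise. After $O(\log(M+2))$ tests, $z_1=z_0+1$. Since $z^*$ is an integer, $z_1\le z^*$. The set found for $z_1$ has cost at most $4\gamma\sqrt n\,z^*$.

\section{Integrality Gaps}\label{sec:gap}

We use the layered ground set of Section~\ref{sec:lower} and the point $x_{(i,t)}=1-i/\ell$.

\paragraph{The basic relaxation.}
Let $m=1$, $\ell=n+1$, and $f_i(S)=|S_{i-1}\setminus S_i|$ for $i\in[\ell]$. Every set has cost $1$, whereas $\hat f_i(x)=1/\ell$ for all $i$. So the gap is at least $n+1$. It is never larger: every point has at most $n+1$ distinct level sets, and one of them occurs for a set of thresholds of measure at least $1/(n+1)$.

\paragraph{The strengthened relaxation.}
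If $\flow(z)$ is feasible, then Lemma~\ref{lem:roundorcut} with $\gamma=1$ gives $z^*\le4\sqrt n\,z$. This is the upper bound in Theorem~\ref{thm:gap}.

For the lower bound, let $\ell=m\ge2$, so that $n=m(m-1)$. Identify $[m]$ with $\mathbb Z_m$. For $i\in[m]$ and $r\in\mathbb Z_m$, define the scenario
\[
f_{i,r}(S)=|\{t\in S_{i-1}:t+r\notin S_i\}|.
\]

We first show that $x$ is feasible for $\flow(1)$. Fix $i$ and $r$, and choose $a\in\mathbb Z_m$ uniformly at random. Define a random set $S$ by
\[
S_i=\{a+r+1,\dots,a+r+m-i\},\qquad S_j=\{a+1,\dots,a+m-j\}\quad\text{for }j\ne i.
\]
Then $\mathbb E[\one_S]=x$, and $f_{i,r}(S)=1$ for every $a$. By convexity, $\hat f_{i,r}(x)\le1$. By Claim~\ref{clm:valid}, every $1$-connected flow $s$ of $f_{i,r}$ satisfies $\langle s,x\rangle=\mathbb E[s(S)]\le0$.

Now take any set $S$, and let $i$ be the least index with $|S_i|\le m/2$. Then
\[
\sum_{r\in\mathbb Z_m}f_{i,r}(S)=|S_{i-1}|\,(m-|S_i|)\ge m^2/4 .
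\]
Hence $\cost(S)\ge m/4\ge\sqrt n/4$, which completes the proof of Theorem~\ref{thm:gap}.

\end{document}
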